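\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{Adversarial Gowers games and maximal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\compl}{{\sim\!}}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathbb O}
\newcommand{\U}{\mathbb U}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of C. Rosendal's dichotomy for adversarial Gowers games with $G_{\delta\sigma}$ or $F_{\sigma\delta}$ payoff, and of its extension to Borel payoff by N. de Rancourt. The required subspace is obtained from a single maximal tree of positions, with no recursive stabilisation of subspaces.
\end{abstract}

\section{Introduction}
The purpose of this note is to simplify the proof of a theorem of C. Rosendal \cite{adversarial} that combines determinacy with the Ramsey theory of block sequences. That theory goes back to W. T. Gowers \cite{gowers}, who studied a game in which one player chooses subspaces of a Banach space and the other picks vectors from them. Games in which both players pick vectors were considered by A. M. Pelczar \cite{pelczar} and by V. Ferenczi and Rosendal \cite{minimal}, and were given their present form in \cite{exact}.

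Let $E$ be a vector space of countably infinite dimension over a countable field and let $X\subseteq E$ be an infinite-dimensional subspace. In the {\em adversarial Gowers games} $A_X$ and $B_X$, players I and II take turns choosing vectors, each from a subspace of $X$ that the opponent has just prescribed. The resulting sequence in $E^\infty$ is the {\em outcome}. In $A_X$, player I may prescribe any infinite-dimensional subspace, whereas II may only prescribe tails of $X$. In $B_X$, it is the other way round. The theorem says that, for a suitable $X$, one of the players wins in spite of this handicap.

\begin{thm}[Rosendal]\label{main}
For every $G_{\delta\sigma}$ or $F_{\sigma\delta}$ set $\A\subseteq E^\infty$, there is an infinite-dimensional subspace $X\subseteq E$ for which one of the following holds.
\begin{enumerate}
\item II has a strategy in $A_X$ to play in $\compl\,\A$.
\item I has a strategy in $B_X$ to play in $\A$.
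\end{enumerate}
\end{thm}

The proof in \cite{adversarial} follows M. Davis' proof of $G_{\delta\sigma}$ determinacy \cite{davis}, passing to stabilising subspaces at every step. N. de Rancourt \cite{rancourt} later separated the determinacy from the Ramsey theory. Adapting a game of I. G. Kastanas \cite{kastanas}, he introduced an auxiliary game $K$ in which the subspaces decrease, and showed that a winning strategy in $K$ can be transferred to $A_X$ or $B_X$ for some $X$. With D. A. Martin's theorem \cite{martin}, this gives Theorem \ref{main} for all Borel sets, and it is the simplest earlier proof that we know. Other versions of Kastanas' game are studied in \cite{cano,yung}.

The work in de Rancourt's proof lies in the transfer. He first proves a stabilisation lemma \cite[Lemma 2.7]{rancourt}, by a recursion over triples consisting of a position and two vectors, followed by a diagonalisation. A second recursion applies this lemma once for each length of position, producing a tree of positions level by level together with a decreasing sequence of subspaces. That sequence is diagonalised in turn.

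We show that the lemma and both recursions can be dropped. Among the positions that follow the winning strategy, take a {\em maximal} tree in which siblings carry different vectors and the last subspaces are pairwise comparable under almost inclusion. The first condition makes the tree countable, so by the second there is an $X$ almost contained in all of these subspaces. Maximality then says that the tree already holds an answer to every move that the opponent can make inside $X$. The details are in Section \ref{proof}.

The game $K$, the statement of Proposition \ref{transfer} and the idea of playing along a countable tree of positions of $K$ are de Rancourt's \cite[Definition 2.5 and Proposition 2.6]{rancourt}. Our contribution is the maximality argument that produces the tree and the subspace. Like de Rancourt, we also use the classical determinacy of games with moves in an arbitrary set. Some such input is unavoidable, since, over an infinite field, Theorem \ref{main} implies Davis' theorem for games on the integers \cite{adversarial}. We recall Davis' argument in Section \ref{quasi}, so that the proof of Theorem \ref{main} given here depends on no outside result.

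\section{Notation}
We work in ZFC. Let $(e_n)$ be a basis for $E$. The {\em support} $\supp x$ of $x=\sum a_ne_n$ is the set of $n$ with $a_n\neq0$. A {\em block sequence} is a sequence $(v_k)$ of non-zero vectors with $\max\supp v_k<\min\supp v_{k+1}$ for all $k$, and the span of an infinite block sequence is a {\em block subspace}.

From now on, {\em subspace} means infinite-dimensional linear subspace of $E$, and all vectors played in games are non-zero. The {\em tails} of a subspace $X$ are the subspaces
$$
X[n]=\{x\in X\mid \supp x\subseteq\{n+1,n+2,\ldots\}\},
$$
which have finite codimension in $X$. We write $X\subseteq^*Y$ if some tail of $X$ is contained in $Y$. This relation is reflexive and transitive.

The countable set $E$ is given the discrete topology and $E^\infty$ the product topology. The complement of a set $\A$ is denoted by $\compl\,\A$, and $p\sqsubseteq q$ means that the sequence $p$ is an initial segment of $q$.

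\section{Adversarial games}\label{games}
\subsection*{The games $A_X$ and $B_X$}
Let $X$ be a subspace. With $n_i$ ranging over natural numbers and $Y_i$ over subspaces of $X$, the game $A_X$ is
$$
\begin{array}{ccccccc}
{\bf I} & & x_0\in X[n_0],\,Y_0 & & x_1\in X[n_1],\,Y_1 & &\ldots\\
{\bf II} & n_0 & & y_0\in Y_0,\,n_1 & & y_1\in Y_1,\,n_2 &\ldots
\end{array}
$$
and the game $B_X$ is
$$
\begin{array}{ccccccc}
{\bf I} & & x_0\in Y_0,\,n_0 & & x_1\in Y_1,\,n_1 & &\ldots\\
{\bf II} & Y_0 & & y_0\in X[n_0],\,Y_1 & & y_1\in X[n_1],\,Y_2 &\ldots
\end{array}
$$
The outcome of either game is $(x_0,y_0,x_1,y_1,\ldots)$.

One may also require the $Y_i$ to be block subspaces, or allow arbitrary subspaces of finite codimension in place of tails, and both conventions occur in \cite{adversarial}. These changes only help the player who names the integers. As our $X$ will be a block subspace, the result below covers these variants too.

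The two games have a common description. Let P be the player naming the integers, so P is II in $A_X$ and I in $B_X$, and let Q be the opponent. Then the game is a succession of {\em rounds} of the form
$$
\text{P names $n$;}\qquad \text{Q plays $u\in X[n]$ and $Y\subseteq X$;}\qquad \text{P plays $w\in Y$,}
$$
except that $n$ and $u$ are absent from the first round of $B_X$.

\subsection*{The game $K$}
Here II opens with a subspace $Z_0$, after which the players alternately choose a vector and a subspace, both inside the preceding subspace:
$$
\begin{array}{cccccc}
{\bf I} & & v_0,\,Z_1 & & v_2,\,Z_3 &\ldots\\
{\bf II} & Z_0 & & v_1,\,Z_2 & &\ldots
\end{array}
$$
Thus $v_i\in Z_i$ and $Z_{i+1}\subseteq Z_i$. The outcome is $(v_0,v_1,v_2,\ldots)$.

\section{Quasistrategies}\label{quasi}
Consider any game in which I and II alternately make moves from a set $M$, either of them beginning, and in which a legal move is always available. The set of infinite runs is topologised as a subset of $M^\infty$, with $M$ discrete.

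\begin{thm}\label{det}
Let $\A$ be a set of runs that is $G_{\delta\sigma}$ or $F_{\sigma\delta}$ {\rm (Davis)} or, more generally, Borel {\rm (Martin)}. Then I has a strategy to play in $\A$ or II has a strategy to play in $\compl\,\A$.
\end{thm}

For the Borel case, see \cite{martin} or \cite[Theorem 20.5]{kechris}. A reader who accepts this theorem can go directly to Section \ref{proof}. The rest of this section recalls the proof of the first case. The argument is Davis' \cite{davis}, in its standard form for arbitrary $M$ (see \cite[Chapter 1]{book}), and nothing in it is new.

A {\em quasistrategy with root $p$} is a tree $S$ of positions extending $p$, with least element $p$, that allows every legal move when I is to play and at least one when II is to play. Let $[S]$ be the set of runs that pass through $p$ and then remain in $S$. For $q\in S$, let $S_q=\{r\in S\mid q\sqsubseteq r\}$. We say that I {\em wins $\A$ in $S$} if he has a strategy, starting from the root, such that all runs in $[S]$ following it lie in $\A$. We call $S$ {\em $\A$-safe} if there is no $q\in S$ such that I wins $\A$ in $S_q$.

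\begin{lemme}\label{safe}
If I does not win $\A$ in $S$, then $S$ contains an $\A$-safe quasistrategy with the same root.
\end{lemme}

\begin{proof}
Call $r\in S$ {\em won} if I wins $\A$ in $S_r$, and let $R$ consist of the $q\in S$ with no won initial segment $r\sqsubseteq q$. A position is won if I can move from it to a won position, or if II is to play and all her moves in $S$ lead to won positions. So $R$ is a quasistrategy with the same root as $S$. If I won $\A$ in some $R_q$, then $q\in R$ would be won: he could follow that strategy while the run stays in $R$, and the first position outside $R$, if any, is won.
\end{proof}

\begin{lemme}\label{avoid}
If $S$ is $\A$-safe and $\G\subseteq\A$ is $G_\delta$, then $S$ contains an $\A$-safe quasistrategy $S'$ with the same root such that $[S']\cap\G=\emptyset$.
\end{lemme}

\begin{proof}
Call $p\in S$ {\em good} if $S_p$ contains an $\A$-safe quasistrategy $S^p$ with root $p$ such that $[S^p]\cap\G=\emptyset$, and {\em bad} otherwise. Write $\G=\bigcap_n\OO_n$ with $\OO_n$ open, and let $D_n$ be the set of positions $q$ such that all runs through $q$ lie in $\OO_n$. Let $\U_{p,n}$ be the set of runs that pass through a bad position in $D_n$ properly extending $p$.

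We claim that, if $p$ is bad, then I wins $\A\cup\U_{p,n}$ in $S_p$ for every $n$. If not, Lemma \ref{safe} gives an $(\A\cup\U_{p,n})$-safe $R\subseteq S_p$ with root $p$. Let $F$ be the set of minimal proper extensions of $p$ in $R\cap D_n$. Every $q\in F$ is good, since otherwise $[R_q]\subseteq\U_{p,n}$. Form $R'$ from $R$ by replacing $R_q$ with $S^q$ for each $q\in F$. A run in $[R']$ either belongs to one of these $[S^q]$ or lies outside $\OO_n$, so $[R']\cap\G=\emptyset$. Moreover, $R'$ is $\A$-safe. Indeed, suppose that a strategy wins $\A$ in $R'_r$. As the $S^q$ are $\A$-safe, $r$ extends no $q\in F$ and the strategy cannot lead to any $q\in F$. Since $R$ and $R'$ agree until $F$ is reached, the strategy also wins $\A$ in $R_r$, which is impossible. So $p$ is good, a contradiction.

Now suppose that the root $p_0$ of $S$ is bad. Having reached a bad position $p_n$, let I follow a strategy winning $\A\cup\U_{p_n,n}$ in $S_{p_n}$ until, if ever, a bad proper extension $p_{n+1}\in D_n$ is reached. If some $p_{n+1}$ never appears, the run lies in $\A$. Otherwise it lies in $\bigcap_n\OO_n\subseteq\A$. Thus I wins $\A$ in $S$, contrary to assumption. Hence the root is good.
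\end{proof}

\begin{proof}[Proof of Theorem \ref{det} for $G_{\delta\sigma}$ and $F_{\sigma\delta}$ sets]
Exchanging the players if necessary, assume that $\A=\bigcup_k\G_k$ with each $\G_k$ a $G_\delta$ set, and that I has no strategy to play in $\A$. By Lemma \ref{safe}, II can start with an $\A$-safe quasistrategy rooted at the empty position. After $k$ moves, she holds an $\A$-safe quasistrategy rooted at the current position, and she shrinks it by Lemma \ref{avoid} to an $\A$-safe $R^k$ with $[R^k]\cap\G_k=\emptyset$. She keeps the next position $q$ in $R^k$, which is automatic if I is to play, and continues with $(R^k)_q$. The run belongs to every $[R^k]$ and so to $\compl\,\A$.
\end{proof}

\section{Proof of the main theorem}\label{proof}
The only fact about subspaces that we need is the usual diagonalisation.

\begin{lemme}\label{diag}
If the subspaces $Z_0,Z_1,\ldots$ are pairwise $\subseteq^*$-comparable, then there is a block subspace $X$ with $X\subseteq^*Z_k$ for all $k$.
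\end{lemme}

\begin{proof}
The intersection $Z_0\cap\dots\cap Z_k$ contains a tail of a $\subseteq^*$-least one among $Z_0,\ldots,Z_k$. So we can choose a block sequence $(v_k)$ with $v_k\in Z_0\cap\dots\cap Z_k$. Let $X$ be its span. For $n=\max\supp v_k$, the tail $X[n]$ is spanned by $v_{k+1},v_{k+2},\ldots$ and thus lies in $Z_k$.
\end{proof}

\begin{prop}\label{transfer}
Let $\A\subseteq E^\infty$ be any set and suppose that a player P has a strategy $\sigma$ in $K$ to play in $\A$. Then, for some block subspace $X$, P has a strategy to play in $\A$ in the game $A_X$, if P is II, or in the game $B_X$, if P is I.
\end{prop}

\begin{proof}
A {\em state} is a position of $K$, played according to $\sigma$, in which the opponent Q is to move. The shortest state $p_0$ consists of the opening move of $\sigma$ if P is II, and is empty if P is I. A {\em child} of a state is a state extending it by one move of Q and the reply of $\sigma$. For a state $p$, let $\vec v(p)$ be its sequence of vectors and $Z(p)$ its last subspace, with $Z(\emptyset)=E$.

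Consider the sets $T$ of states such that
\begin{itemize}
\item[(a)] $p_0\in T$, and every other member of $T$ is a child of a member of $T$,
\item[(b)] if $q,q'\in T$ are distinct children of the same state, then $\vec v(q)\neq\vec v(q')$,
\item[(c)] the subspaces $Z(p)$, for $p\in T$, are pairwise $\subseteq^*$-comparable.
\end{itemize}
These conditions hold for $\{p_0\}$ and are preserved by unions of non-empty chains. So, by Zorn's lemma, we may fix a maximal such $T$. As $E$ is countable, (a) and (b) imply that $T$ is countable. By (c) and Lemma \ref{diag}, there is a block subspace $X$ such that
$$
X\subseteq^*Z(p)\quad\text{for all }p\in T.
$$

\begin{claim}\label{twin}
If $p\in T$ has a child $q$ with $Z(q)\subseteq X$, then $p$ has a child $q'\in T$ with $\vec v(q')=\vec v(q)$.
\end{claim}

Otherwise, $q\notin T$ and $T\cup\{q\}$ satisfies (a) and (b). It also satisfies (c), because $Z(q)\subseteq X\subseteq^*Z(r)$ for all $r\in T$. This contradicts maximality and proves the claim.

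We now describe the strategy of P, using the rounds of Section \ref{games}. At the start of each round, P holds a state $p\in T$ such that $\vec v(p)$ is the sequence of vectors played so far. Initially, $p=p_0$. He names the least $n$ with $X[n]\subseteq Z(p)$, and Q plays some $u\in X[n]$ and $Y\subseteq X$. Since $u\in Z(p)$ and $Y[n]\subseteq Z(p)$, the pair $(u,Y[n])$ is a legal move for Q at $p$ in $K$. (In the first round of $B_X$, where there is no $n$ or $u$, use the opening move $Y$ instead.) The reply of $\sigma$ is a pair $(w,W)$ with $w\in Y$ and $W\subseteq Y\subseteq X$. These two moves form a child $q$ of $p$ with $Z(q)=W\subseteq X$, so Claim \ref{twin} gives a child $q'\in T$ of $p$ with the same vectors. Player P plays $w$, which is legal, and begins the next round holding $q'$.

Each state held by P is a child of the previous one. Their union is therefore a run of $K$ according to $\sigma$, and it has the same outcome as the run of $A_X$ or $B_X$ just played. So this outcome lies in $\A$.
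\end{proof}

We can now deduce Theorem \ref{main}, along with de Rancourt's extension of it.

\begin{thm}
Let $\A\subseteq E^\infty$ be $G_{\delta\sigma}$, $F_{\sigma\delta}$ or, more generally, Borel. Then there is a block subspace $X$ such that II has a strategy in $A_X$ to play in $\compl\,\A$ or I has a strategy in $B_X$ to play in $\A$.
\end{thm}

\begin{proof}
The outcome of $K$ depends continuously on the run, so the set of runs with outcome in $\A$ is $G_{\delta\sigma}$, $F_{\sigma\delta}$ or Borel, respectively. By Theorem \ref{det}, either II has a strategy in $K$ to play in $\compl\,\A$, or I has a strategy in $K$ to play in $\A$. Apply Proposition \ref{transfer} to $\compl\,\A$ in the first case and to $\A$ in the second.
\end{proof}

\end{document}
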